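# The Eilenberg–Moore theorem in characteristic $p$, by counting necklaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shamir identified the target of the Eilenberg–Moore spectral sequence of a fibration over the classifying space of a finite nilpotent group, with coefficients in any commutative ring spectrum of characteristic $p$. We give a short, self-contained proof of a stronger statement. It uses neither cellular approximation and Morita theory nor the Hopkins–Mahowald theorem. The key step is to count the orbits of $C_p$ on $\{1,\dots,p\}^p$, and this also repairs a step of the original argument. We also give a direct proof of Shamir's second theorem, on nilpotent base spaces.

## 1. Introduction

Fix a prime $p$. Throughout §§1–3, $k$ is a commutative $\mathbb S$-algebra (an $E_\infty$-ring) with $p=0$ in $\pi_0k$. Write $C^*(Y)=F(\Sigma^\infty Y_+,k)$. All constructions are derived.

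The two main theorems of Shamir [Sh, Theorems 5.1 and 5.2] are the following, stated here with weaker hypotheses.

**Theorem 1.** *Let $N$ be a finite group with a normal subgroup $H$ whose order is prime to $p$ and whose index is a power of $p$. For every fibration sequence $F\to E\to BN$,*
$$C^*(E)\otimes_{C^*(BN)}k\;\simeq\;C^*(F_{hH}).$$

**Theorem 2.** *Let $k=\mathbb F_p$. Let $B$ be a connected nilpotent space with each $H_n(B;\mathbb F_p)$ finite-dimensional. Suppose $\pi_1B=P\times H$ is finite, with $P$ its Sylow $p$-subgroup. For every fibration sequence $F\to E\to B$,*
$$\pi_{-n}\big(C^*(E)\otimes_{C^*(B)}\mathbb F_p\big)\;\cong\;H^n(F;\mathbb F_p)^H.$$

Shamir assumes in addition that $E$ is connected, that $N=P\times H$ is nilpotent in Theorem 1, and that $B$ is a finite complex in Theorem 2.

We deduce Theorem 1 from a statement about an arbitrary base, which is better suited to induction.

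**Theorem A.** *Let $B'\to B$ be a principal bundle for a finite $p$-group. Let $E\to B$ be any map, and put $E'=E\times_BB'$. Then the canonical map*
$$C^*(E)\otimes_{C^*(B)}C^*(B')\longrightarrow C^*(E')$$
*is an equivalence.*

### Previous results and proofs

For ordinary coefficients, results of this kind go back to Eilenberg and Moore [EM] and Dwyer [D1]; see also Rognes [Ro, §5.6]. As Shamir notes, his second theorem is dual to Dwyer's exotic convergence theorem [D2]. Kriz [Kr] and Bauer [Ba] treat Morava $K$-theory. For general $k$, I know two routes to Theorem 1.

*Shamir's proof.* He identifies $C^*(BN)$ with $\operatorname{End}_{k[N]}(k)$, compatibly with module structures, and shows that $k$ is proxy-small over $k[N]$. The Morita theorem of Dwyer, Greenlees and Iyengar [DGI, Theorem 4.10] then identifies the tensor product with a cellular approximation, which he computes.

*The Hopkins–Mahowald route.* This is the shortest argument I can assemble from the later literature. The Hopkins–Mahowald theorem says that $H\mathbb F_p$ is the free $E_2$-ring with $p=0$ (see [MNN1, §4] or [AB]). It gives a map $H\mathbb F_p\to k$. For a $p$-group $P$, the augmentation filtration of $\mathbb F_p[P]$ then induces a finite filtration of $k[P]$ with trivial quotients, and a thick subcategory argument finishes the proof. The difficulty now lies in the quoted theorem. Its proof uses the homology of $\Omega^2S^3$ and Steinberger's computation of the Dyer–Lashof operations on the dual Steenrod algebra [BMMS, Ch. III].

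### What is new

1. Theorem 1 is proved from first principles, in §§2–3. The proof consists of an orbit count, one long exact sequence, and associativity of the tensor product. Beyond the formal properties of $k$-modules, it needs only textbook facts about finite groups.
2. The orbit count (Lemma 3) replaces the Hopkins–Mahowald theorem. The point is that the vanishing of a single transfer map is enough.
3. The proof repairs Lemma 4.2 of the arXiv version of [Sh]. That lemma is proved there by base change from the sphere spectrum, where it is false. We show this in §5, and also show that Theorem 1 fails for general associative $k$.

Several ingredients are borrowed. The use of the cone of the nilpotent map $1-g$ comes from [Sh, Proposition 4.1]. Letting the coefficients vary is standard in unipotence arguments, as in [MNN2, §7]. The formula in Lemma 3 is the classical value of the total power operation on an integer (cf. [BMMS]); a similar computation appears in [MNN1, §2]. The proof of Theorem 2 keeps Shamir's reduction to Postnikov layers, but needs no cellular approximations or change-of-base results.

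## 2. Two lemmas on the cyclic group

Let $G=\langle g\rangle$ be cyclic of order $p$. A *$G$-module* is a $k$-module with a $G$-action, that is, an object of the stable $\infty$-category $\operatorname{Fun}(BG,\operatorname{Mod}_k)$. Equalities of maps hold in the homotopy category. We give $k$ the trivial action, and write $k[S]=k\wedge S_+$ for a finite set or $G$-set $S$.

The $G$-module $k[G]\simeq C^*(G)$ is both induced and coinduced from the trivial group. The two adjunctions give:

> $(*)$ A map of $G$-modules into or out of $k[G]$ is determined by its underlying map of $k$-modules.

They also give $G$-maps
$$\nu\colon k\to k[G],\quad 1\mapsto\sum_{h\in G}h,\qquad\qquad \varepsilon\colon k[G]\to k,\quad h\mapsto1 .$$
The map underlying $\varepsilon\nu$ is $p=0$. We need it to vanish equivariantly.

**Lemma 3.** *$\varepsilon\nu=0$ as a map of $G$-modules.*

*Proof.* Since $k$ is commutative, there is a functor $Q(M)=M^{\otimes_kp}$ from $k$-modules to $G$-modules, with $G$ permuting the factors cyclically. It sends $0$ to $0$, and hence null maps to null maps. Moreover $Q(k\wedge S)=k\wedge S^{\wedge p}$, naturally in the finite pointed set $S$. In particular $Q(k)=k$.

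Let $I=\{1,\dots,p\}$. Let $a\colon k\to k[I]$ send $1$ to the sum of the basis elements, and let $b\colon k[I]\to k$ be the augmentation. Then $ba=p=0$, so the composite
$$k\xrightarrow{\,Q(a)\,}k[I^p]\xrightarrow{\,Q(b)\,}k$$
is null. This composite is the sum, over the orbits ("necklaces") $O\subset I^p$, of composites $k\to k[O]\to k$ whose second map is the augmentation.

- There are $p$ fixed points $(i,\dots,i)$. The projection onto the corresponding summand is $Q(\mathrm{pr}_i)$. So the first map is $Q(\mathrm{pr}_i\circ a)=\mathrm{id}$, and the orbit contributes $\mathrm{id}$.
- There are $(p^p-p)/p=p^{p-1}-1$ free orbits. On underlying modules, the first map sends $1$ to the sum of the elements of $O\cong G$. By $(*)$ it is $\nu$, and the orbit contributes $\varepsilon\nu$.

Since $p\cdot\mathrm{id}_k=0$, we get
$$0=p\cdot\mathrm{id}_k+(p^{p-1}-1)\,\varepsilon\nu=-\varepsilon\nu.\qquad\blacksquare$$

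**Lemma 4.** *Let $D$ be an exact functor from $G$-modules to spectra. If $D(k)=0$, then $D(k[G])=0$.*

*Proof.* Since $G$ is abelian, $g$ acts as a natural automorphism of every $G$-module. Define an exact functor $\Phi$ by the natural cofibre sequence
$$M\xrightarrow{\,1-g\,}M\xrightarrow{\ j\ }\Phi(M)\xrightarrow{\ \partial\ }\Sigma M .$$
For $M=k$ the first map is zero. So we can choose $s\colon\Sigma k\to\Phi(k)$ and $r\colon\Phi(k)\to k$ with $\partial s=\mathrm{id}$ and $rj=\mathrm{id}$. Put $K=\Phi(k[G])$, $\alpha=\Phi(\nu)s$ and $\beta=r\Phi(\varepsilon)$. We claim that
$$\Sigma k\xrightarrow{\ \alpha\ }K\xrightarrow{\ \beta\ }k\tag{1}$$
is a cofibre sequence of $G$-modules.

By Lemma 3, $\beta\alpha=r\Phi(\varepsilon\nu)s=0$. By naturality, $\partial\alpha=\Sigma\nu$ and $\beta j=\varepsilon$. On $\pi_*(k[G])=(\pi_*k)[G]$, the map $\nu$ identifies $\pi_*k$ with the kernel of $1-g$, and $\varepsilon$ identifies the cokernel of $1-g$ with $\pi_*k$. The long exact sequence of $K$ therefore shows that $\alpha_*$ is injective and that
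$$\pi_*K=\operatorname{im}j_*\oplus\operatorname{im}\alpha_* .$$
The map $\beta_*$ is an isomorphism on the first summand and zero on the second. So a lift of $\alpha$ to the fibre of $\beta$ is an equivalence, which proves the claim.

By (1), $D(K)=0$. Hence $D(1-g)$ is an automorphism of $D(k[G])$. But $(1-g)^p=1-g^p=0$ on $k[G]$, by $(*)$. Therefore $D(k[G])=0$. $\blacksquare$

## 3. Proofs of Theorems A and 1

**Proof of Theorem A.** Suppose first that the group is $G=C_p$. For a space $Y$ over $B$, put $Y'=Y\times_BB'$. For a $G$-module $M$, let
$$C^*(Y;M)=F(\Sigma^\infty Y'_+,M)^{hG}$$
be the cochains of $Y$ with local coefficients in $M$. This is a module over $C^*(Y;k)=C^*(Y)$, natural in $Y$ and exact in $M$. For $M=k[G]\simeq C^*(G)$ it is
$$C^*\big((Y'\times G)/G\big)=C^*(Y'),$$
with the module structure given by $Y'\to Y$.

Let $D(M)$ be the cofibre of the natural map
$$C^*(E)\otimes_{C^*(B)}C^*(B;M)\longrightarrow C^*(E;M).$$
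Then $D$ is exact, and $D(k)=0$ trivially. By Lemma 4, $D(k[G])=0$, which is the assertion.

A finite $p$-group has a subnormal series with factors $C_p$. So in general $B'\to B$ is a finite composite of principal $C_p$-bundles. The conclusion passes to a composite $B''\to B'\to B$, because
$$C^*(E)\otimes_{C^*(B)}C^*(B')\otimes_{C^*(B')}C^*(B'')\;\simeq\;C^*(E')\otimes_{C^*(B')}C^*(B'')\;\simeq\;C^*(E'').\qquad\blacksquare$$

**Proof of Theorem 1.** The map $BH\to BN$ is a principal $N/H$-bundle, and the pullback of $E\simeq F_{hN}$ along it is $F_{hH}$. Theorem A gives
$$C^*(E)\otimes_{C^*(BN)}C^*(BH)\simeq C^*(F_{hH}).$$
The reduced integral homology of $BH$ is killed by $|H|$, which is a unit in $\pi_0k$. So $k\wedge\Sigma^\infty BH=0$. Hence restriction to the base point, $C^*(BH)\to k$, is an equivalence of $C^*(BN)$-algebras. $\blacksquare$

## 4. Proof of Theorem 2

Here $k=\mathbb F_p$. We use one standard fact, also used in [Sh]: the fundamental group of a nilpotent space acts nilpotently on each integral homology group of its universal cover $\tilde B$ [HMR, II.2.18]. By universal coefficients, the action on $H_n(\tilde B;k)$ is nilpotent too. Since $k[H]$ is semisimple, $H$ acts trivially on $H_n(\tilde B;k)$.

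Again we let the coefficients vary. For a local system $X\colon B\to\operatorname{Mod}_k$, put
$$C^*(B;X)=\lim\nolimits_BX,\qquad T(X)=C^*(B;X)\otimes_{C^*(B)}k .$$
The functor $T$ is exact. Evaluation at the base point $b$ gives a natural map $T(X)\to X_b$.

**(a)** *If $\pi_iX=0$ for $i>m$, then $\pi_iT(X)=0$ for $i>m$.*

The limit $C^*(B;X)$ has no homotopy above degree $m$. The bar construction gives $T(X)$ an exhaustive increasing filtration with quotients
$$C^*(B;X)\otimes_k\big(\Sigma\tilde C^*(B)\big)^{\otimes s},\qquad s\ge0 .$$
Since $B$ is connected, $\Sigma\tilde C^*(B)$ has no homotopy above degree $0$. As $k$ is a field, (a) follows.

**(b)** *If $V$ is an ordinary $k[\pi_1B]$-module, placed in degree $0$, then $T(V)\simeq V^H$.*

Averaging over $H$ splits $V$ as $V^H\oplus W$ with $W^H=0$. By semisimplicity,
$$H^n(\tilde B/H;W)=\operatorname{Hom}_H\big(H_n(\tilde B;k),W\big)=0 .$$
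Hence $C^*(B;W)=C^*(\tilde B/H;W)^{hP}=0$, and $T(W)=0$.

The augmentation ideal of $k[P]$ is nilpotent, so $V^H$ has a finite filtration whose quotients $U$ have trivial action. For these, the finite type hypothesis gives $C^*(B;U)\simeq U\otimes_kC^*(B)$, so $T(U)\to U$ is an equivalence. By exactness, so is $T(V^H)\to V^H$. This proves (b).

Now let $X$ be the local system of cochains on the fibres of $E\to B$. Then $C^*(B;X)=C^*(E)$ and $\pi_{-n}X=H^n(F;k)$. Consider the maps of Postnikov truncations
$$X\longleftarrow\tau_{\ge-n}X\longrightarrow\Sigma^{-n}H^n(F;k).$$
The first has cofibre $\tau_{<-n}X$. By (a), $T$ of this cofibre lies in degrees $<-n$. The second has fibre $\tau_{>-n}X$, which has finitely many nonzero Postnikov layers. By (b), $T$ of this fibre lies in degrees $>-n$. So both maps induce isomorphisms on $\pi_{-n}T$, and (b) gives
$$\pi_{-n}T(X)\cong H^n(F;k)^H.\qquad\blacksquare$$

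## 5. Why Lemma 3 is needed

Nothing in this section is used above. As before, $G=C_p$.

**The sequence (1) does not exist over the sphere.** Lemma 4.2 of [Sh] asserts a cofibre sequence $\Sigma k\to K\to k$ for every commutative $\mathbb S$-algebra $k$, and deduces it from the case $k=\mathbb S$.

Suppose there were such a sequence for $k=\mathbb S$, and take homotopy orbits. We obtain a map $\Sigma^\infty BG_+\to\Sigma^2\Sigma^\infty BG_+$ with fibre $K_{hG}\simeq\mathbb S\vee\Sigma\mathbb S$. For $n\ge1$ it induces isomorphisms
$$H^n(BG;\mathbb F_p)\cong H^{n+2}(BG;\mathbb F_p)$$
that commute with Steenrod operations. But if $y$ generates $H^2$, then $\mathcal P^1(y^p)=0$ while $\mathcal P^1(y^{p+1})=y^{2p}\ne0$. (For $p=2$, read $Sq^2$ for $\mathcal P^1$.) This is a contradiction.

Section 2 supplies the sequence when $p=0$ in $\pi_0k$, which is the case Shamir needs.

**Theorem 1 fails for associative $k$.** Let $p$ be odd, and let $k=\operatorname{End}(\mathbb S/p)$. This is an associative ring spectrum with $p=0$. It is a finite spectrum, and its lowest homotopy group is $\pi_{-1}k=\mathbb Z/p$.

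The Segal conjecture [Ca] implies that $A=F(\Sigma^\infty BG_+,\mathbb S)$ is connective. So $\mathbb S\otimes_A\mathbb S$ is connective, with $\pi_0=\mathbb Z$. For the fibration $G\to EG\to BG$, the left side of Theorem 1 is
$$k\otimes_{A\wedge k}k\simeq(\mathbb S\otimes_A\mathbb S)\wedge k,$$
which has $\pi_{-1}=\mathbb Z/p$. The right side $C^*(G)$ has $\pi_{-1}=(\mathbb Z/p)^p$.

Thus every proof of Theorem 1 must use the commutativity of $k$. Ours uses it only in Lemma 3.

**Morava $K$-theory.** Let $k$ be associative and complex orientable, with $p=0$ in $\pi_0k$. Then (1) is available without Lemma 3. Indeed, $K\simeq k\wedge S(\lambda)_+$, where $S(\lambda)$ is the unit circle in the standard complex character of $G$. There is a cofibre sequence $K\to k\to k\wedge S^\lambda$, and a Thom class gives $k\wedge S^\lambda\simeq\Sigma^2k$.

The last paragraph of the proof of Lemma 4 and all of §3 then apply unchanged to left $k$-modules. So Theorems A and 1 also hold for the Morava $K$-theories considered by Kriz, although these are not commutative $\mathbb S$-algebras.
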